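\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Asymptotic speed by smooth barriers]
{Asymptotic speed for level-set mean curvature flow equations with driving and source terms:\\ a proof by smooth barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Giga, Mitake and Tran on the growth speed of a crystal whose nucleation site is a ball or a square. The solution is tested directly against explicit $C^2$ barriers. One integral formula treats all balls, and two barriers which are affine in time treat squares of intermediate size. Only the definition of viscosity solutions and calculus are used.
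\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem and Background}
Let $E\subset\R^n$ be compact and let $c>0$. Giga, Mitake and Tran \cite{GMT} derived the problem
\[
{\rm(C)}\qquad
\begin{cases}
\displaystyle u_t-\left(\Div\left(\frac{Du}{|Du|}\right)+1\right)|Du|=c\one_E
&\text{in }\R^n\times(0,\infty),\\
u(\cdot,0)=0&\text{on }\R^n
\end{cases}
\]
from the birth and spread model of crystal growth. The graph of $u$ is the crystal surface. Material is deposited on $E$ at rate $c$, while the level sets move by mean curvature with a unit outward force. Under this motion a ball of radius $n-1$ is at rest, smaller balls shrink, and larger balls expand. The question is how the size and shape of $E$ affect the average speed $u(x,t)/t$ for large $t$.

Since the source is discontinuous, viscosity solutions need not be unique, and the results of \cite{GMT} concern the maximal one. Its definition is recalled in Section \ref{sec:sol}.

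\subsection{Main results}
Throughout, $m:=n-1$ and $B(0,R)$ is the open ball of radius $R$. Put $\tau(r):=r+m\log|r-m|$, read as $\tau(r)=r$ when $n=1$. For $R>0$ define $V_R$ on $\R^n\times[0,\infty)$ by
\begin{align}
V_R(x,t)&:=\begin{cases}c\min\{t,\tau(|x|)-\tau(R)\},&|x|\le R,\\0,&|x|>R,\end{cases}
&&\text{if }R<m,\label{V-small}\\
V_R(x,t)&:=\begin{cases}ct,&|x|\le R,\\c\big(t-\tau(|x|)+\tau(R)\big)_+,&|x|>R,\end{cases}
&&\text{if }R>m,\label{V-large}\\
V_R(x,t)&:=ct\one_{\ol B(0,m)}(x)&&\text{if }R=m.\label{V-crit}
\end{align}
We prove the two main theorems of \cite{GMT}.

\begin{thm}[{\cite[Theorem 1.1]{GMT}}]\label{thm:ball}
For $E=\ol B(0,R_0)$ with $R_0>0$, the maximal solution of {\rm(C)} is $u=V_{R_0}$. Consequently, as $t\to\infty$:
\begin{itemize}
\item[(i)] for $R_0<n-1$, $u$ stays bounded and $u/t\to0$ uniformly in $\R^n$;
\item[(ii)] for $R_0>n-1$, $u/t\to c$ locally uniformly in $\R^n$;
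\item[(iii)] for $R_0=n-1$, $u/t\to c$ uniformly on $E$ and $u/t\to0$ uniformly on $\R^n\setminus E$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{GMT}}]\label{thm:square}
For $n=2$ and $E=[-d,d]^2$ with $d>0$, the maximal solution $u$ of {\rm(C)} behaves as follows as $t\to\infty$:
\begin{itemize}
\item[(i)] for $d<1/\sqrt2$, $u$ stays bounded and $u/t\to0$ uniformly in $\R^2$;
\item[(ii)] for $d>1$, $u/t\to c$ locally uniformly in $\R^2$;
\item[(iii)] for $d=1$, $u/t\to c$ uniformly on $\ol B(0,1)$;
\item[(iv)] for $1/\sqrt2<d<1$, there are constants $0<\alpha<\beta<c$ such that, for every nonempty compact $K\subset\R^2$,
\[
\alpha\le\liminf_{t\to\infty}\,\inf_{x\in K}\frac{u(x,t)}t
\le\limsup_{t\to\infty}\,\sup_{x\in\R^2}\frac{u(x,t)}t\le\beta .
\]
\end{itemize}
\end{thm}

The proof in \cite{GMT} rests on a weak comparison principle, obtained by doubling variables. For balls, nonsmooth sub- and supersolutions are checked in three separate cases, with the help of a lemma on jets at radial corners. For Theorem \ref{thm:square} (iv), the top and bottom level sets of $u$ are shown to be set-theoretic sub- and supersolutions of two obstacle problems. These problems are analyzed by geometric barriers, and the resulting finite-time estimates are iterated.

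We replace all of these steps by constructing $C^2$ barriers for (C) itself, so that comparison is just the definition of a viscosity solution. There are two observations. First, the equation is linear on radially nonincreasing functions. Duhamel's formula therefore gives classical solutions for smoothed radial sources, whatever the radius. Second, for a square one can find barriers of the form $\lambda t+W(x)$. The level curves of $W$ should have curvature greater than $1$ on $E$ for the upper bound, and less than $1$ off $E$ for the lower bound. Both requirements reduce to a slope condition on a function of one variable.

Several ingredients come from earlier work. The function $\tau$ and the picture of the radial solution as a stack of evolving balls are in \cite[Sections 3 and 4]{GMT}. The two curves behind our barriers for the square, a translated circular arc and an arc continued by two straight lines, appear in \cite[Section 6]{GMT} as graphs for the obstacle problems. The first serves there for the lower bound and the second for the upper bound; here their roles are exchanged. Barriers of the form $\lambda t+W(x)$ are a standard device, discussed in the introduction of \cite{GMOT}, and radial ones are used for Lipschitz sources in \cite{GMT2}.

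Among other related works, \cite{GMOT} proves that the asymptotic speed exists when the source is regular, and computes it for radial sources by optimal control. The obstacle problems are studied further in \cite{GTZ} and, by deterministic games, in \cite{Mi}. Weak comparison principles and uniqueness results for discontinuous sources are given in \cite{HM}. None of these results is used below.

\section{Solutions and smooth barriers}\label{sec:sol}

For $p\in\R^n\setminus\{0\}$ and a symmetric matrix $X$, let
\[
H(p,X):=-\tr\left[\left(I-\frac{p\otimes p}{|p|^2}\right)X\right]-|p| .
\]
Upper and lower stars denote upper and lower semicontinuous envelopes. The envelopes $H_*$ and $H^*$ agree with $H$ for $p\ne0$. They are positively homogeneous of degree one in $(p,X)$ and bounded on bounded sets. As $I-p\otimes p/|p|^2$ is an orthogonal projection of rank $m$, we have $|H(p,X)+m\lambda|\le m\|X-\lambda I\|+|p|$ for $\lambda\in\R$. Hence
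\begin{equation}\label{H-cont}
H_*\text{ and }H^*\text{ are continuous at }(0,\lambda I),\text{ with common value }-m\lambda .
\end{equation}
For a $C^2$ function $w$ we write
\[
L_*[w]:=w_t+H_*(Dw,D^2w),\qquad L^*[w]:=w_t+H^*(Dw,D^2w).
\]
The following is the notion of solution in \cite[Definitions 1 and 2]{GMT}, written with test functions and with the support condition included.

\begin{defn}
A locally bounded function $u:\R^n\times[0,\infty)\to\R$ is a \emph{solution} of (C) if:
\begin{itemize}
\item[(a)] $u^*(\cdot,0)\le0\le u_*(\cdot,0)$;
\item[(b)] for each $T>0$, $u$ vanishes outside a compact subset of $\R^n\times[0,T]$;
\item[(c)] for $C^2$ test functions $\varphi$ and at points with $t>0$, we have $L_*[\varphi]\le c\one_E$ at local maxima of $u^*-\varphi$, and $L^*[\varphi]\ge c\one_{\inter E}$ at local minima of $u_*-\varphi$.
\end{itemize}
A solution is \emph{maximal} if it lies above every solution.
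\end{defn}

\begin{lem}\label{lem:barrier}
Let $u$ be a solution of {\rm(C)} and let $w\in C^2(\R^n\times[0,\infty))$.
\begin{itemize}
\item[(i)] If $w\ge0$ and $L_*[w]\ge c\one_E$, then $u\le w$.
\item[(ii)] Suppose that $w(\cdot,0)\le0$, and that $w\le0$ outside a compact subset of $\R^n\times[0,T]$ for each $T>0$. If $L^*[w]\le c\one_{\inter E}$, then $u\ge w$.
\end{itemize}
In particular, $0\le u\le ct$.
\end{lem}

\begin{proof}
If (i) fails, then for some $T,\delta>0$ the upper semicontinuous function $u^*-w-\delta/(T-t)$ is positive somewhere in $\R^n\times[0,T)$. It is negative for $t=0$, for large $|x|$, and for $t$ close to $T$. So it has a maximum at a point with $0<t<T$. At this point (c) gives $L_*[w]+\delta/(T-t)^2\le c\one_E$, a contradiction.

For (ii), the same argument applied to $w-u_*-\delta/(T-t)$ gives a point where $L^*[w]-\delta/(T-t)^2\ge c\one_{\inter E}$, again a contradiction. The last claim follows from the choices $w=0$ and $w=ct$.
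\end{proof}

Maximality enters only through the next lemma, which is needed only in the critical cases $R_0=n-1$ and $d=1$.

\begin{lem}\label{lem:usc}
The maximal solution is upper semicontinuous.
\end{lem}

\begin{proof}
By (a), $u=u^*$ at $t=0$. Fix $P=(x_0,t_0)$ with $t_0>0$. Let $v:=u$ away from $P$ and $v(P):=u^*(P)$. Then $u\le v\le u^*$, so $v^*=u^*$, and $v_*=u_*$ away from $P$.

Suppose that $v_*(P)>u_*(P)$. Then $u_*\ge u_*(P)+\delta$ in a punctured neighborhood of $P$, for some $\delta>0$. Thus $u_*+t$ has a local minimum at $P$, and (c) with $\varphi=-t$ gives $-1\ge0$, which is false. So $v$ has the same envelopes as $u$ and is a solution. By maximality, $u(P)\ge v(P)=u^*(P)$.
\end{proof}

\section{Spherically symmetric case}

For $r,s\ge0$, set
\[
z(r,s):=(m-r)e^{(r-s)/m}\quad\text{if }n\ge2,\qquad z(r,s):=s-r\quad\text{if }n=1 .
\]
For $n\ge2$ we have $z_r=-(r/m)e^{(r-s)/m}$ and $z_s=-z/m$. Thus, in every dimension,
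\begin{equation}\label{transport}
z_r<0\quad\text{and}\quad z_s+\Big(1-\frac mr\Big)z_r=0\qquad\text{for }r>0 .
\end{equation}
Also, $z\to-\infty$ as $r\to\infty$, uniformly for bounded $s$.

\begin{lem}\label{lem:duhamel}
Let $\eta:\R\to\R$ be smooth and nondecreasing. If $n=1$, assume also that $\eta$ is constant on $[-\varepsilon,\infty)$ for some $\varepsilon>0$. Then
\[
U(x,t):=\int_0^t\eta\big(z(|x|,s)\big)\,ds
\]
is of class $C^2$ and satisfies $L_*[U]=L^*[U]=\eta(z(|x|,0))$ everywhere.
\end{lem}

\begin{proof}
Write $U(x,t)=\omega(|x|,t)$. The function $\omega$ is smooth, $\omega_r\le0$, and $\omega_r(0,t)=0$. Hence $U$ is $C^2$, and at $x=0$ we have $DU=0$ and $D^2U=\omega_{rr}I$. By \eqref{H-cont}, the identity at $x=0$ will follow by continuity from the identity for $r=|x|>0$.

For $r>0$ we have $DU=\omega_r\,x/r$, and $D^2U$ has the eigenvalue $\omega_{rr}$ along $x$ and $\omega_r/r$ on $x^\perp$. Where $\omega_r<0$, this gives $H(DU,D^2U)=(1-m/r)\omega_r$. Where $\omega_r=0$, the function $\omega_r(\cdot,t)$ attains its maximum, so $\omega_{rr}=0$, $D^2U=0$ and $H_*=H^*=0$. In both cases, \eqref{transport} yields
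\begin{align*}
L_*[U]=L^*[U]&=\omega_t+\Big(1-\frac mr\Big)\omega_r\\
&=\eta(z(r,t))-\int_0^t\frac{\partial}{\partial s}\,\eta(z(r,s))\,ds=\eta(z(r,0)).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:ball}
Let $u$ be the maximal solution of {\rm(C)} for a compact set $E$, and let $R>0$.
\begin{itemize}
\item[(i)] If $E\subset\ol B(0,R)$, then $u\le V_R$.
\item[(ii)] If $E\supset\ol B(0,R)$, then $u\ge V_R$.
\end{itemize}
\end{prop}

\begin{proof}
Put $y:=z(R,0)$. For integers $j>1/R$, take a smooth nondecreasing function $\eta_j^+$ equal to $0$ on $(-\infty,y-1/j]$ and to $c$ on $[y,\infty)$, and let $\eta_j^-:=\eta_j^+(\,\cdot-1/j)$. Since $z(\cdot,0)$ is strictly decreasing,
\[
\eta_j^+(z(|x|,0))\ge c\one_{\ol B(0,R)}(x),\qquad
\eta_j^-(z(|x|,0))\le c\one_{B(0,R)}(x).
\]
The corresponding functions $U_j^\pm$ of Lemma \ref{lem:duhamel} are nonnegative, vanish at $t=0$, and have compact support in each $\R^n\times[0,T]$. By Lemma \ref{lem:barrier}, $u\le U_j^+$ in case (i) and $u\ge U_j^-$ in case (ii). Letting $j\to\infty$ and using bounded convergence, we obtain, respectively,
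\begin{align*}
u(x,t)&\le V^+(x,t):=c\,\big|\{s\in[0,t]:z(|x|,s)\ge y\}\big|,\\
u(x,t)&\ge V^-(x,t):=c\,\big|\{s\in[0,t]:z(|x|,s)>y\}\big|,
\end{align*}
where $|\cdot|$ denotes Lebesgue measure. It remains to evaluate $V^\pm$.

If $R\ne m$, the equation $z(r,s)=y$ has at most one root $s$ for each $r$, so $V^-=V^+$. For $n=1$, we have $V^+=V_R$ by inspection. For $n\ge2$, $z(r,s)$ has the sign of $m-r$, and $|z(r,s)|=e^{(\tau(r)-s)/m}$ when $r\neq m$. Therefore $z(r,s)\ge y$ is equivalent to
\[
\begin{cases}
r<m\ \text{ and }\ s\le\tau(r)-\tau(R)&\text{if }R<m,\\
r\le m\ \text{ or }\ s\ge\tau(r)-\tau(R)&\text{if }R>m.
\end{cases}
\]
Since $\tau$ decreases on $[0,m)$ and increases on $(m,\infty)$, this gives \eqref{V-small} and \eqref{V-large}, that is, $V^\pm=V_R$.

If $R=m$, then $y=0$, so $V^+=V_R$ and $V^-=ct\one_{B(0,m)}$. By Lemma \ref{lem:usc}, the bound $u\ge ct$ in case (ii) extends from $B(0,m)$ to its closure.
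\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Proposition \ref{prop:ball} gives $u=V_{R_0}$. If $R_0<m$, then $0\le V_{R_0}\le c(\tau(0)-\tau(R_0))$. If $R_0>m$, then $ct-V_{R_0}$ is bounded on $K\times[0,\infty)$ for each compact $K$. The case $R_0=m$ is read from \eqref{V-crit}.
\end{proof}

\begin{rem}
The existence of the maximal solution is presupposed in both theorems and is proved in \cite[Section 2]{GMT}. It also follows from the barriers above and Perron's method. This method states that if a locally bounded subsolution of a degenerate parabolic equation lies below a locally bounded supersolution, then the supremum of all subsolutions between them is a viscosity solution; see \cite[Section 2]{CGG} or \cite[Section 2.4]{G}. Apply it to $0$ and $U_j^+$, with $E\subset\ol B(0,R)$. The supremum satisfies (a) and (b) because these two functions do. It is maximal because, by Lemma \ref{lem:barrier}, every solution lies between them.
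\end{rem}

\section{The case of a square}

Let $n=2$. Both barriers come from one computation. Given a smooth function $q$ of one variable with $|q|<1$, define $\phi$ by
\begin{equation}\label{phi}
\phi(0)=0,\quad\phi'=\frac q{\sqrt{1-q^2}},\qquad\text{so that}\quad
\phi''=\frac{q'}{(1-q^2)^{3/2}} .
\end{equation}
Thus $q'$ is the curvature of the graph of $\phi$. At any point where $W$ has the same gradient and Hessian as $-\phi(x_1)\pm x_2$, we have
\begin{equation}\label{key}
H(DW,D^2W)=\frac{\phi''(x_1)}{1+\phi'(x_1)^2}-\sqrt{1+\phi'(x_1)^2}
=\frac{q'(x_1)-1}{\sqrt{1-q(x_1)^2}} .
\end{equation}

\begin{prop}[Upper estimate]\label{prop:upper}
Let $E=[-d,d]^2$ with $d<1$. There are $\beta\in(0,c)$ and $C>0$ such that every solution of {\rm(C)} satisfies $u(x,t)\le\beta t+C$.
\end{prop}

\begin{proof}
Fix $k\in(1,1/d)$ and let $q(s):=ks$ for $|s|<1/k$. The function $-\phi(x_1)-x_2$ is smooth near $E$. By adding a constant and cutting off, we get a nonnegative $W\in C_c^\infty(\R^2)$ with the same derivatives on $E$. By \eqref{key} and the boundedness of $DW$ and $D^2W$, there is $M>0$ such that
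\[
H_*(DW,D^2W)\ge k-1\quad\text{on }E,\qquad H_*(DW,D^2W)\ge-M\quad\text{on }\R^2 .
\]
By homogeneity, the nonnegative function
\[
w(x,t):=\frac{c}{M+k-1}\big(Mt+W(x)\big)
\]
satisfies $L_*[w]\ge c\one_E$. Lemma \ref{lem:barrier} (i) gives $u\le w$, which is the claim with $\beta=cM/(M+k-1)$.
\end{proof}

\begin{prop}[Lower estimate]\label{prop:lower}
Let $E=[-d,d]^2$ with $d>1/\sqrt2$. Every solution of {\rm(C)} satisfies
\[
u(x,t)\ge\frac c4\left(\Big(1-\frac1{\sqrt2\,d}\Big)t-|x_1|-|x_2|\right).
\]
\end{prop}

\begin{proof}
Fix $k<1$ with $kd>1/\sqrt2$. We can then choose a smooth odd function $q$ on $\R$ with
\[
0\le q'\le k\quad\text{on }\R,\qquad q=1/\sqrt2\quad\text{on }[d,\infty).
\]
By \eqref{phi}, we have $0\le\phi(s)\le|s|$ and $0\le\phi''\le2\sqrt2<3$ on $\R$. For $|s|\ge d$ we have $\phi'(s)=\operatorname{sgn}s$ and $\phi''(s)=0$. Set
\[
W(x):=-\phi(x_1)-\phi(x_2).
\]
Since $H(p,X)\le\|X\|$ in the plane, $H^*(DW,D^2W)\le3$ everywhere. If $x\notin\inter E$, we may assume by symmetry that $|x_2|\ge d$. Then \eqref{key} applies at $x$ and gives $H(DW,D^2W)\le k-1$. Consequently,
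\[
w(x,t):=\frac c4\big((1-k)t+W(x)\big)
\]
satisfies $L^*[w]\le c\one_{\inter E}$. Moreover $W\le0$, and $W\to-\infty$ as $|x|\to\infty$. Lemma \ref{lem:barrier} (ii) yields
\[
u\ge w\ge\frac c4\big((1-k)t-|x_1|-|x_2|\big),
\]
and we let $k\downarrow1/(\sqrt2\,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Since $\ol B(0,d)\subset E\subset\ol B(0,\sqrt2\,d)$, Proposition \ref{prop:ball} and Lemma \ref{lem:barrier} give
\[
V_d\le u\le\min\{V_{\sqrt2\,d},\,ct\}.
\]
With $m=1$, parts (i), (ii) and (iii) follow from \eqref{V-small}, \eqref{V-large} and \eqref{V-crit}, respectively. For (iv), Proposition \ref{prop:lower} gives the lower bound with
\[
\alpha:=\frac c4\Big(1-\frac1{\sqrt2\,d}\Big)\in(0,c).
\]
Proposition \ref{prop:upper} gives the upper bound with some $\beta<c$, which we may increase so that $\alpha<\beta<c$.
\end{proof}

\section{Conclusion}

The two thresholds for the square come from the two choices of $q$. A function with $|q|<1$ can have slope greater than $1$ throughout $[-d,d]$ exactly when $d<1$. It can pass from $-1/\sqrt2$ to $1/\sqrt2$ across this interval with slope less than $1$ exactly when $d>1/\sqrt2$.

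The argument gives slightly more than was stated. The constant $\alpha$ is explicit. The proof of Proposition \ref{prop:upper} applies to any compact set in a strip of width less than $2$. Outside the critical cases $R_0=n-1$ and $d=1$, maximality was not used, so the conclusions hold for every solution. As in \cite{GMT}, the exact speed for $1/\sqrt2<d<1$ is not determined.

\end{document}
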